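# Period polynomial relations and a twisted Broadhurst–Kreimer conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Broadhurst–Kreimer conjecture, in Brown's form, predicts that all relations between the elliptic derivations $\varepsilon^\vee_4,\varepsilon^\vee_6,\ldots$ follow from the quadratic relations attached to cusp forms. This statement has a version for each primitive Dirichlet character. We prove it, in all weights and all depths, for every non-trivial primitive character, and compute the homology of the corresponding Lie algebra.

## 1. Introduction

### 1.1. The conjecture in level one

Let $\mathfrak e$ be the Lie algebra generated by the derivations $\varepsilon^\vee_{2n+2}$, $n\ge1$, of the fundamental Lie algebra $\mathbb L(a,b)$ of a punctured elliptic curve. By [B1, §4], it is also the subalgebra of the depth-graded motivic Lie algebra generated by the zeta elements $\overline\sigma_{2n+1}$. Give these generators weight $2n+1$ and depth $1$.

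Even period polynomials produce quadratic relations in $\mathfrak e$ (Ihara and Takao; see [Sc], [Po]). The conjectures of [B1, §8] and [B2], which refine [BK], imply that there are no further relations, that $H_i(\mathfrak e)=0$ for $i\ge3$, and hence that the Hilbert series of $U\mathfrak e$ is
$$\frac1{1-\mathbb O(s)t+\mathbb S(s)t^2},\qquad \mathbb O(s)=\frac{s^3}{1-s^2},\quad \mathbb S(s)=\frac{s^{12}}{(1-s^4)(1-s^6)}. \tag{1.1}$$
Here $s$ records the weight and $t$ the depth.

### 1.2. Twisting by a character

We work over $\mathbb C$. Let $\chi$ be a primitive Dirichlet character of conductor $N$, extended by zero. Put
$$\eta=\chi(-1),\qquad G=(\mathbb Z/N)^2,\qquad \mu=|\mathbb P^1(\mathbb Z/N)|.$$
Let $\widehat V$ be the space of functions $f(x,\alpha)$ on $\mathbb C\times G$, polynomial in $x$, such that
$$f(x,d\alpha)=\chi(d)f(x,\alpha)\quad\text{for } d\in(\mathbb Z/N)^\times,\qquad f(-x,-\alpha)=f(x,\alpha). \tag{1.2}$$
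Each such $f$ defines a derivation $\varepsilon_f$ of the fundamental Lie algebra of an elliptic curve minus its $N$-torsion (§2.1). These derivations accompany the Eisenstein series of character $\chi$ in the KZB connection of level $N$ [CG], [Ho]. If $f$ has degree $n$ in $x$, we give it weight $n+1$.

For $N$ even, set $V_\chi=\widehat V$. For $N$ odd, let $V_\chi$ consist of the $f$ which vanish at $x=0$, so that the Eisenstein series of weight two are omitted, as in level one. Let $\mathfrak e_\chi$ be the Lie algebra generated by the $\varepsilon_f$ with $f\in V_\chi$. For $N=1$ we recover $\mathfrak e$.

**Theorem 1.1.** *Let $\chi$ be any primitive character of conductor $N>1$, and let $K\subset\Lambda^2V_\chi$ be the space of quadratic relations in $\mathfrak e_\chi$. Then $K$ generates all relations, $U\mathfrak e_\chi$ is Koszul, and*
$$H_1(\mathfrak e_\chi)=V_\chi,\qquad H_2(\mathfrak e_\chi)=K,\qquad H_i(\mathfrak e_\chi)=0\quad(i\ge3).$$

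To describe $K$, let $\mathcal P$ be the space of polynomials $P(x,y)$ which are divisible by $xy$ and have parity $\eta$ in each variable. Call $P\in\mathcal P$ a *period polynomial* if
$$P(y,x)=-\eta P(x,y),\qquad P(x,y)+P(y,z)+P(z,x)=0\quad\text{for }x+y+z=0.$$
By the Eichler–Shimura theorem [KZ], for either parity, the period polynomials of degree $k-2$ form a space of dimension $\dim S_k(\mathrm{SL}_2(\mathbb Z))$. Put $\mathbb O_+=\mathbb O$ and $\mathbb O_-=s^2/(1-s^2)$.

**Theorem 1.2.** *(1) If $N>1$ is odd, then $K$ consists of the functions*
$$\chi(\det(\alpha,\beta))\,P(x,y),$$
*where $P$ is a period polynomial. The Hilbert series of $U\mathfrak e_\chi$ is*
$$\frac1{1-\mu\,\mathbb O_\eta(s)\,t+\mathbb S(s)\,t^2}. \tag{1.3}$$

*(2) If $N$ is even and $\chi$ is odd, then (1.3) holds with $\mathbb S(s)$ replaced by*
$$\frac{s^6}{(1-s^2)^2}=\sum_k\dim S_k(\Gamma(2))\,s^k.$$

Setting $N=1$ in (1.3) gives the conjectural formula (1.1). As an example, let $\chi$ be even, and let $\varepsilon_{k,\alpha}$ correspond to the function which equals $\chi(d)x^{k-2}$ at $d\alpha$ and vanishes elsewhere. The cusp form of weight 12 gives
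$$\sum_{\alpha,\beta}\chi(\det(\alpha,\beta))\big([\varepsilon_{4,\alpha},\varepsilon_{10,\beta}]-3[\varepsilon_{6,\alpha},\varepsilon_{8,\beta}]\big)=0,$$
where $\alpha,\beta$ run through representatives of $\mathbb P^1(\mathbb Z/N)$. For $N=4$, part (2) treats all Eisenstein series of odd weight $\ge3$ for $\Gamma(4)$ at once.

### 1.3. Further remarks

**1.3.1. Scope.** We do not prove the original conjecture, which is the case $N=1$: the argument uses a prime factor of $N$ throughout. We also treat only the Lie algebra generated in depth one, and say nothing about analogues of the depth four generators of [B1].

**1.3.2. Earlier work.** In level one, (1.1) is known in depths at most three by work of Zagier and Goncharov [G1]. There are results in depth four by Tasaka [Ta] and Goncharov [G2]. The role of the Koszul property was explained by Enriquez and Lochak [EL]. The recent proof of the Deligne–Drinfeld conjecture (see [Wi]) does not determine the depth-graded Lie algebra. Deligne [De] and Hirose [Hi] obtain results in all depths at certain cyclotomic levels, where the Lie algebras are free and no cuspidal relations occur.

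**1.3.3. Method.** Elements of $\mathfrak e_\chi$ act on functions on the powers of $\mathbb C\times G$. We restrict these functions to an affine line modulo a prime $\ell\mid N$. Most generators then act by concatenation, a simplification akin to Deligne's reduction modulo a prime in [De]. The kernel of this representation is determined in §4, which settles the case $\ell=2$. For odd $\ell$, we show in §5 that a second, parallel line detects the whole kernel.

## 2. Reminders on derivations and commutative power series

We write $\mathbb L(A)$ and $T(A)$ for the free Lie algebra and the tensor algebra on a vector space $A$.

### 2.1. The derivations

Identify the $N$-torsion of the elliptic curve with the character group $\widehat G$. The graded fundamental Lie algebra of its complement has generators $a,b,t_\beta$ $(\beta\in\widehat G)$ and the relation $[a,b]=\sum t_\beta$. Put $\hat t_\alpha=\sum_\beta\beta(\alpha)t_\beta$ for $\alpha\in G$. The elements $\mathrm{ad}(a)^n\hat t_\alpha$ freely generate a Lie subalgebra $\mathfrak I$.

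Let $\Gamma=\mathbb C\times G$. We call $\alpha$ the *label* of $(x,\alpha)\in\Gamma$. All functions on powers of $\Gamma$ are polynomial in the complex coordinates. Let $W$ be the space of functions on $\Gamma$. Identify $\mathrm{ad}(a)^n\hat t_\alpha$ with the function $x^n$ supported on the label $\alpha$. Then $\mathfrak I=\mathbb L(W)$, and elements of $U\mathfrak I$ of depth $r$ are functions of $U_1,\dots,U_r\in\Gamma$.

For $\xi\in\mathfrak I$, let $\xi^\beta$ be its image under $t_{\beta'}\mapsto t_{\beta+\beta'}$, $a\mapsto a$. Define derivations of the subalgebra generated by $a$ and the $t_\beta$, and an operator on $U\mathfrak I$, by
$$\delta_\xi(a)=0,\quad\delta_\xi(t_\beta)=[\xi^\beta,t_\beta],\qquad\varepsilon_\xi=\delta_\xi-\mathrm{ad}\,\xi,\qquad\sigma_\xi(g)=\delta_\xi(g)+g\xi .$$
Expanding commutators shows that each of $\delta,\varepsilon,\sigma$ is a representation for the Ihara bracket $\delta_\xi\xi'-\delta_{\xi'}\xi-[\xi,\xi']$. The last two are faithful, since $\varepsilon_\xi(a)=[a,\xi]$ and $\sigma_\xi(1)=\xi$.

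For $f,g\in W$ we have
$$(\delta_fg)(U_1,U_2)=(f(U_1)-f(U_2))\,g(U_1+U_2).$$
If $f$ is even and $g=\hat t_0=[a,b]$, this is divisible by the sum of the two complex coordinates. It therefore equals $[a,w]$ for a unique $w\in\mathfrak I$, and we extend $\delta_f$, hence $\varepsilon_f$, by $\delta_f(b)=w$. For $N=1$ and $f=x^{2n}$ this gives $\varepsilon^\vee_{2n+2}$.

A Lie polynomial in the $\varepsilon_f$ which kills $a$ and $[a,b]$ also kills $b$. Hence $\mathfrak e_\chi$ is isomorphic to the Lie algebra generated by the operators $\sigma_f$, $f\in V_\chi$.

### 2.2. The operators

Pass to the variables $X_i=U_1+\dots+U_i$. Then
$$(\sigma_fg)(X_1,\dots,X_{r+1})=f(X_1)g(\widehat X_1)+\sum_{i=1}^rf(X_{i+1}-X_i)\big(g(\widehat X_{i+1})-g(\widehat X_i)\big), \tag{2.1}$$
where $g(\widehat X_i)$ means that $X_i$ is omitted. This is the linearised Ihara action of [B1, §4].

From now on, *the product on $T(W)$ is concatenation in the variables $X_i$*. Formula (2.1) then reads $\sigma_f=L_f+\partial_f$, where $L_f$ is left multiplication and $\partial_f$ is the derivation given on $g\in W$ by
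$$(\partial_fg)(X_1,X_2)=f(X_2-X_1)\,(g(X_1)-g(X_2)).$$
For even $f$, it preserves $\mathbb L(W)$. If $S\subset\Gamma$ is defined by a condition on labels, let $W_S$ be the space of functions on $S$. Formula (2.1) also defines an action on the quotient $T(W_S)$ of $T(W)$.

### 2.3. Depth two

View $F\in\Lambda^2\widehat V$ as an antisymmetric function on $\Gamma^2$, and also as a quadratic Lie polynomial. A *triangle* is a triple $A,B,C\in\Gamma$, its *sides*, with $A+B+C=0$. The function
$$\Delta F(A,B,C)=F(A,B)+F(B,C)+F(C,A)$$
on triangles is alternating. Applying (2.1) twice shows that $F$ acts as $L_{\xi_F}+\partial_F$, where $\partial_F$ is a derivation and
$$\begin{aligned}\xi_F(X_1,X_2)&=\Delta F(X_1,-X_2,X_2-X_1),\\ (\partial_Fg)(X_1,X_2,X_3)&=\Delta F(X_2-X_1,X_3-X_2,X_1-X_3)\,(g(X_3)-g(X_1))\end{aligned} \tag{2.2}$$
for $g\in W$. Thus $F$ is a relation if and only if $\Delta F=0$.

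### 2.4. Two lemmas

**Lemma 2.1.** *Let $\mathfrak i$ be the ideal of $\mathbb L(A\oplus B)$ generated by $B$.*

1. *The Lie algebra $\mathfrak i$ is freely generated by its part of degree one in $B$. Retaining only the words which end in $B$ identifies this part, and hence $\mathfrak i^{ab}$, with $T(A)\otimes B$.*
2. *A subspace of $\mathfrak i$ which injects into $\mathfrak i^{ab}$ freely generates a Lie subalgebra.*

*Proof.* The first assertion is Lazard's elimination theorem [Bo, II, §2.9]. The second follows by taking terms of lowest degree in $B$. ∎

Say that a polynomial $g(x)$ has *parity $\eta$ about $y$* if $g(2y-x)=\eta g(x)$.

**Lemma 2.2.** *Let $y\neq0$ lie in a field $k$ of characteristic zero. An element of $k[x]$ with parity $\eta$ about both $0$ and $y$ is constant. Every element of $k[x]$ is the sum of one with parity $\eta$ about $0$ and one with parity $\eta$ about $y$.*

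*Proof.* In the first case the polynomial has period $2y$. For the second assertion, the polynomials $x^m$ and $x^m-(x-y)^m$ with $(-1)^m=\eta$ attain every degree. ∎

## 3. The quadratic relations

From now on $N>1$. Let $\ell=2$ if $N$ is even, and let $\ell$ be any prime factor of $N$ otherwise.

### 3.1. Heights and slopes

Every $f\in\widehat V$ vanishes on labels divisible by a prime $p\mid N$. Indeed, such a label is fixed by the units $d\equiv1\bmod N/p$, on which $\chi$ is non-trivial.

Write $\bar\alpha=(\bar\alpha_1,\bar\alpha_2)$ for the reduction of $\alpha$ modulo $\ell$. The *height* of $(x,\alpha)$ is $\bar\alpha_1$. If $\bar\alpha\ne0$, its *slope* is $\bar\alpha_2/\bar\alpha_1\in\mathbb F_\ell\cup\{\infty\}$.

It is convenient to allow a few more generators. For $N$ even put $V=\widehat V$. For $N$ odd, let $V$ consist of the $f\in\widehat V$ such that $f(0,\alpha)=0$ whenever $\alpha$ has slope $0$ or $\infty$. Then $V\supset V_\chi$. Decomposing by slope gives
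$$V=V_\infty\oplus V',\qquad V'=V_0\oplus V_*,\qquad V_*=\bigoplus_{j\in\mathbb F_\ell^\times}V_j .$$
By (1.2), an element of $V_j$ is determined by its restriction to any one value of $\bar\alpha$ of slope $j$.

Let $K$ be the kernel of $\Delta$ on $\Lambda^2V$. We shall see that $K\subset\Lambda^2V_\chi$, so this agrees with the notation of §1. Let $K'\supset K$ be the space of $F\in\Lambda^2V$ such that $\Delta F$ vanishes on every triangle with a side of height zero. If $\ell=2$, every triangle has such a side, and $K'=K$.

**Lemma 3.1.** *We have $K'\subset[V,V']$ and $K'\cap\Lambda^2V'=0$.*

*Proof.* Let $F\in K'$. If $A,B$ have slope $\infty$, multiply the label of $A$ by a unit so that the label of $C=-A-B$ is divisible by $\ell$. Then $F(A,B)=\Delta F(A,B,C)=0$, which proves the first assertion. If $F\in\Lambda^2V'$ and $A,B$ have finite slopes, arrange in the same way that $C$ has height zero. Again $F(A,B)=\Delta F(A,B,C)=0$. ∎

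### 3.2. Lines

Call two lines $l,m\in\mathbb P^1(\mathbb Z/N)$ *transverse* if they are distinct modulo every prime factor of $N$. For $F\in\Lambda^2V$ and generators $\alpha,\beta$ of transverse lines $l,m$, write
$$F\big((x,\alpha),(y,\beta)\big)=\chi(\det(\alpha,\beta))\,P_{lm}(x,y).$$
The polynomial $P_{lm}$ is independent of the generators, has parity $\eta$ in each variable, and satisfies $P_{ml}(y,x)=-\eta P_{lm}(x,y)$.

Three pairwise transverse lines $l,m,n$ have generators with sum zero. The vanishing of $\Delta F$ on triangles with these labels reads
$$P_{lm}(x,y)+P_{mn}(y,z)+P_{nl}(z,x)=0\qquad(x+y+z=0). \tag{3.1}$$
We shall use the following observation repeatedly.

> $(*)$ Suppose that elements of $V$ vanish at $x=0$ on the line $l$, or on the line $m$. Then the first term of (3.1) determines the other two.

Indeed, two solutions differ by an identity $R(y,z)+R'(z,x)=0$. As a polynomial in $y$, $R$ has parity $\eta$ about $0$ and about $-z$, so it is constant by Lemma 2.2. The hypothesis makes it zero.

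Auxiliary lines will be chosen by the Chinese remainder theorem, using $|\mathbb P^1(\mathbb F_p)|\ge4$ for odd $p$.

### 3.3. Odd conductor

Let $N$ be odd. For $P\in\mathcal P$ put
$$P'(y,z)=\eta P(x,z)-P(x,y),\qquad x=-y-z,$$
so that $P'(z,y)=-\eta P'(y,z)$. Call $P$ *admissible* if $P'\in\mathcal P$. In that case define $F_P\in\Lambda^2V_\chi$, supported on transverse pairs, by

- $P_{lm}=P$ if $l$ has slope $\infty$;
- $P_{lm}=P'$ if both slopes are finite.

In a triangle, the three determinants of cyclically consecutive labels are equal. Hence (3.1) shows that $F_P\in K'$.

**Lemma 3.2.** *Let $F\in[V,V']$. Suppose that $\Delta F$ vanishes on all triangles with slopes $(\infty,i,j)$, where $i\in\{0,1\}$ and $j\ne i,\infty$. Then $F\in F_P+\Lambda^2V'$ for an admissible $P$.*

*Proof.* Let $\alpha,\beta$ be primitive labels, with $\alpha$ of slope $\infty$ and $\beta$ of finite slope. Multiplying $\alpha$ by a unit, we can give $\gamma=-\alpha-\beta$ any finite slope other than that of $\beta$. So we may assume that the hypothesis applies to $(\alpha,\beta,\gamma)$. If a prime $p\mid N$ divides $\det(\alpha,\beta)$, then $p\neq\ell$, and we can also arrange $\gamma\equiv0\bmod p$. Then $F$ vanishes on $(\alpha,\beta)$. It remains to consider transverse pairs.

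Fix $l$ of slope $\infty$, and let $n,n'$ be transverse to $l$. Unless their slopes are $0$ and $1$ in some order, there is a line $m$ of slope $0$ or $1$ which is transverse to $l,n,n'$. Then $(*)$ gives $P_{ln}=P_{ln'}$. In the remaining case, compare both with a line of slope $2$. Thus $P_{ln}=P_l$ is independent of $n$.

If $l,l'$ both have slope $\infty$, choose $m_0,m_1$ of slopes $0,1$, transverse to each other and to $l,l'$. By $(*)$, the polynomial $P_{m_0m_1}$ determines both $P_l$ and $P_{l'}$, so they have a common value $P$.

Finally, $P=P_{lm_0}$ lies in $\mathcal P$. By (3.1), $P'=P_{m_0m_1}$. It is divisible by its first variable, hence by symmetry by its second, so $P$ is admissible. ∎

**Corollary 3.3.** *For $N$ odd, $K'$ is the space of all $F_P$. The element $F_P$ lies in $K$ if and only if*
$$R_P:=P'(x,y)+P'(y,z)+P'(z,x)$$
*vanishes on $x+y+z=0$. This happens if and only if $P$ is a period polynomial, and then $P'=P$.*

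*Proof.* The first assertion follows from Lemmas 3.1 and 3.2. On a triangle with no side of height zero, $\Delta F_P=\chi(\det)R_P$. The labels $(1,1),(-2,0),(1,-1)$ give such a triangle with unit determinant, which proves the second assertion.

If $R_P=0$, compare this identity with $P(x,y)+P'(y,z)-\eta P(x,z)=0$. The two share a term, so the argument for $(*)$ gives $P=P'$. Thus $P$ is a period polynomial. The converse is immediate. ∎

### 3.4. Even conductor

**Lemma 3.4.** *If $N$ is even and $\chi$ is odd, then $K$ has dimension $n-1$ in weight $2n+2$ for $n\ge1$, and vanishes in all other weights.*

*Proof.* As at the start of Lemma 3.2, any $F\in K$ is supported on transverse pairs. Since $\eta=-1$, the observation $(*)$ applies to all lines.

If $n,n'$ have the same slope and are transverse to $l$, some line is transverse to all three, so $P_{ln}=P_{ln'}$. By symmetry, and because two lines of the same slope have a common transverse line of each other slope, $P_{ln}$ depends only on the two slopes modulo 2. So $K$ is the space of solutions of the single equation (3.1) in three polynomials, each odd in both variables.

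In degree $2n$, each term of (3.1) ranges over a space of dimension $n$. By $(*)$, the first two spaces meet trivially, so they span the $2n$-dimensional space of multiples of $y$. The third is not contained in this space. Hence there are $3n-(2n+1)=n-1$ independent solutions. ∎

## 4. Points of height one

### 4.1. The representation

Let $J\subset\Gamma$ be the set of points of height $1$. Decompose by slope:
$$W_J=\bigoplus_{j\in\mathbb F_\ell}W_j=W_0\oplus W_* .$$
We identify $V_j$ with its restriction to $J$, a subspace of $W_j$.

The finite abelian group $H=\{\pm1\}\times\{d\in(\mathbb Z/N)^\times:d\equiv1\bmod\ell\}$ acts on $\Gamma$ by $(x,\alpha)\mapsto(ex,d\alpha)$, preserving $\bar\alpha$. It acts on $V$ through the character $\psi(e,d)=\chi(ed)$. By our choice of $V$, the space $V_*$ is the *entire* $\psi$-eigenspace of $W_*$. Let $W''=\bigoplus_{j\ne0}W''_j$ be the sum of the other eigenspaces.

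Let $\mathfrak q'=\mathbb L(V)/(K')$, and let $\mathfrak n$ be its ideal generated by $V'$. By Lemma 3.1,
$$\mathfrak q'=\mathbb L(V_\infty)\ltimes\mathfrak n .$$
By (2.2), $\mathfrak q'$ acts on $T(W_J)$. Differences of points of $J$ have height zero, so $f\in V'$ acts by $L_f$, and $f\in V_\infty$ acts by $\partial_f$. Consequently $\mathfrak n$ acts by left multiplication, through a homomorphism
$$\theta:\mathfrak n\to\mathbb L(W_J),\qquad\theta([f,\nu])=\partial_f\theta(\nu)\quad(f\in V_\infty).$$
On the image in depth $r$, the diagonal action of $H$ is by $\psi^r$. We make $\mathbb L(W_J)$ a $\mathfrak q'$-module by letting $f\in V_\infty$ act by $\partial_f$, and $\nu\in\mathfrak n$ by $\mathrm{ad}\,\theta(\nu)$.

**Proposition 4.1.** *(1) The map $\theta$ is injective.*

*(2) If $N$ is odd, the action map $U\mathfrak q'\otimes W''\to\mathbb L(W_J)$ is injective.*

The proof occupies the rest of this section. We grade $\mathbb L(W_J)$ by the number of letters in $W_*$, and call this the *$*$-degree*.

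### 4.2. Generators of $\mathfrak n$

A triangle with exactly one side of height zero has the form $(X_1,-X_2,X_2-X_1)$ with $X_1,X_2\in J$, after permuting its sides and multiplying all labels by a unit. If all sides have height zero, then $\Delta F=0$ for $F\in[V,V']$. So (2.2) shows that $\theta$ is injective on the depth two part $\mathfrak n_2$, which we identify with its image.

For $f\in V_\infty$, the function $\partial_fg$ vanishes on pairs of points of $J$ with equal slope. Thus the component of $\mathfrak n_2$ in $\Lambda^2W_j$ lies in $\Lambda^2V_j$. Since $H$ acts on $\mathfrak n_2$ by $\psi^2$, we have
$$\mathfrak n_2\cap\Lambda^2W_*=\Lambda^2V_*\oplus Q_2,\qquad Q_2=\mathfrak n_2\cap\Lambda^2W'' .$$
Elements of $Q_2$ have no component in any $\Lambda^2W''_j$. In particular $Q_2=0$ if $\ell=2$. Choose $Q_1$, with no component of $*$-degree zero, such that
$$\mathfrak n_2=\Lambda^2V'\oplus Q_1\oplus Q_2 .$$

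**Lemma 4.2.** *(1) Taking the component of $*$-degree one embeds $Q_1$ in $(W_0/V_0)\otimes W_*$.*

*(2) If $N$ is odd, the projection $Q_2\to W''_1\otimes\bigoplus_{j\ne0,1}W''_j$ is injective.*

*Proof.* (1) If this component of $q\in Q_1$ lies in $V_0\otimes W_*$, then it lies in $V_0\otimes V_*$, by comparing characters of $H$. So $q\in[V_0,V_*]+\Lambda^2V_*+Q_2$, whence $q=0$.

(2) An element of the kernel is $\theta(F)$ for some $F$ satisfying the hypothesis of Lemma 3.2. Since $\theta(F_P)=0$, it lies in $\Lambda^2V'\cap\Lambda^2W''=0$. ∎

The subalgebra of $\mathfrak n$ generated by $V'$ and all $\mathrm{ad}(V_\infty)^m(Q_1\oplus Q_2)$ is stable under $V_\infty$, so it equals $\mathfrak n$. Eliminating $V_0$ by Lemma 2.1 gives a surjection
$$\mathbb L(V_0)\ltimes\mathbb L(Z)\longrightarrow\mathfrak n, \tag{4.1}$$
where $Z=Z_1\oplus Z_2$ and
$$Z_1=T(V_0)\otimes\big(V_*\oplus T(V_\infty)\otimes Q_1\big),\qquad Z_2=T(V_0)\otimes T(V_\infty)\otimes Q_2 .$$
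Let $\mathfrak i\subset\mathbb L(W_J)$ be the ideal generated by $W_*$. The algebra $\mathbb L(V_0)$ embeds in $\mathbb L(W_J)/\mathfrak i$. If we show that $\mathbb L(Z)\to\mathfrak i$ is injective, it will follow that (4.1) is an isomorphism and that $\theta$ is injective.

The image of $Z_i$ has $*$-degree at least $i$. Its *leading term* means its component of $*$-degree $i$.

### 4.3. First elimination

By Lemma 2.1, $\mathfrak i=\mathbb L(M)$ with $M=T(W_0)\otimes W_*$. Write elements of $M$ as functions $g(X_1,\dots,X_r,Y)$, where the $X_i$ have slope $0$ and $Y$ has non-zero slope. By (2.1), the generators in $V_0$ and $V_\infty$ act on $M=\mathfrak i^{ab}$ by
$$\begin{aligned}g&\mapsto f(X_1)\,g(X_2,\dots,X_{r+1},Y)&&(f\in V_0),\\ g&\mapsto-f(Y-X_{r+1})\,g(X_1,\dots,X_r,Y)&&(f\in V_\infty).\end{aligned} \tag{4.2}$$
These two actions commute, so $M$ is a module over $\mathsf T=T(V_0)\otimes T(V_\infty)$. For fixed $Y$, the map sending $f\in V_\infty$ to the function $f(Y-X)\in W_0$ is injective.

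**Lemma 4.3.** *(1) The leading term map $Z_1\to M$ is injective.*

*(2) If $N$ is odd, the action map $\mathsf T\otimes W_*\to M$ is injective.*

*Proof.* Take a non-zero element of the source whose image is a function of $X_1,\dots,X_r,Y$. Write it as $\sum_pz_p$, where $z_p$ has $p$ tensor factors from $T(V_0)$, and let $g_p$ be the image of $z_p$. Let $p$ be minimal with $z_p\neq0$. If $p=r$, the image is clearly non-zero. Otherwise, every $g_{p'}$ with $p'>p$ belongs to $V_0$ as a function of $X_{p+1}$.

In case (1), by (4.2), $g_p$ is obtained from $z_p$ by the substitution
$$v\otimes f_m\cdots f_1\otimes q\ \longmapsto\ (-1)^mv(X_1,\dots,X_p)\,q(X_{p+1},Y)\prod_{i=1}^mf_i(Y-X_{p+1+i}).$$
By Lemma 4.2(1), it remains non-zero when we apply $W_0\to W_0/V_0$ in the variable $X_{p+1}$. Hence $\sum g_{p'}\neq0$.

In case (2), $g_p$ is non-zero. As a polynomial in $x_{p+1}$, it has parity $\eta$ about the complex coordinate $y$ of $Y$. If $\sum g_{p'}=0$, it also has parity $\eta$ about $0$ and vanishes at $0$. This contradicts Lemma 2.2. ∎

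If $N$ is even then $Z=Z_1$, and Lemmas 2.1 and 4.3(1) prove Proposition 4.1.

### 4.4. Second elimination

Let $N$ be odd. Let $\bar Z_1\subset M$ be the space of leading terms of $Z_1$, and put
$$A=\mathsf T\cdot W''_1,\qquad C=\mathsf T\cdot\bigoplus_{j\ne0,1}W''_j .$$
Both are free $\mathsf T$-modules, by Lemma 4.3(2). The sum $\bar Z_1+A+C$ is direct, since in depth $r$ the character $\psi^r$ does not occur in $A\oplus C$.

The leading terms of $Z_2$ are obtained from $Q_2$ by letting the operators (4.2) act as derivations of $\mathbb L(M)$. They lie in $[A,C]+[C,C]$, and the resulting map
$$Z_2=\mathsf T\otimes Q_2\longrightarrow A\otimes C$$
is injective. To see this, keep only the terms whose second factor has depth one. In these terms all the operators act on the first factor, so Lemmas 4.2(2) and 4.3(2) apply. Write $\bar Z_2$ for the space of these leading terms, and $\bar Z=\bar Z_1\oplus\bar Z_2$.

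Choose a complement $B$ of $A$ in $M$ containing $\bar Z_1\oplus C$, and apply Lemma 2.1 to $\mathbb L(A\oplus B)$. The five spaces
$$\bar Z_1,\qquad C,\qquad\bar Z_2,\qquad[A,\bar Z_1],\qquad[A,\bar Z_2]$$
lie in the ideal generated by $B$. They embed respectively in the independent subspaces
$$\bar Z_1,\qquad C,\qquad A\otimes C,\qquad A\otimes\bar Z_1,\qquad A\otimes A\otimes C$$
of $T(A)\otimes B$. The same maps show that $[A,\bar Z]\cong A\otimes\bar Z$. So $\bar Z\oplus C\oplus[A,\bar Z]$ freely generates a Lie subalgebra of this ideal.

In particular, $\mathbb L(\bar Z)\to\mathfrak i$ is injective. So is the adjoint action map
$$T(\bar Z)\otimes(A\oplus C)\;\cong\;A\ \oplus\ T(\bar Z)\otimes\big(C\oplus[\bar Z,A]\big)\longrightarrow\mathfrak i .$$
These two maps are the associated graded maps, for the $*$-degree, of
$$\mathbb L(Z)\to\mathfrak i\qquad\text{and}\qquad T(Z)\otimes\mathsf T\otimes W''\to\mathfrak i,$$
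which are therefore injective. The first proves Proposition 4.1(1) and gives $U\mathfrak q'=T(Z)\otimes T(V_0)\otimes T(V_\infty)$. The second then proves Proposition 4.1(2). ∎

## 5. Points of height two

In this section $N$ is odd. Put $\mathfrak q=\mathbb L(V)/(K)$, and let $\mathfrak k$ be its ideal generated by $K'$. Thus $\mathfrak q/\mathfrak k=\mathfrak q'$.

### 5.1. A two-sided action

Let $I\subset\Gamma$ be the set of points of height $2$, and let $\mathfrak j\subset\mathbb L(W_J\oplus W_I)$ be the ideal generated by $W_I$.

Among any three points of $J\cup I$, two have the same height. By (2.2), an element $F\in K'$ therefore acts on $T(W_{J\cup I})$ as left multiplication by $\xi_F$, which lies in $\mathfrak j$. We have $[\sigma_f,L_\xi]=L_{[f,\xi]+\partial_f\xi}$, and $\mathrm{ad}f+\partial_f$ preserves $\mathfrak j$. So all of $\mathfrak k$ acts by left multiplication, through a homomorphism
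$$\mathfrak k\longrightarrow\mathfrak j . \tag{5.1}$$
The induced map $\mathfrak k^{ab}\to\mathfrak j^{ab}=T(W_J)\otimes W_I$ is $\mathfrak q'$-linear.

Evaluate the last variable at $Y=(y,(2,0))$, and put $k=\mathbb C(y)$. This maps $\mathfrak j^{ab}$ to $T(W_J)\otimes k$. Let $\tau$ be the involution of this algebra given by $X_i\mapsto Y-X_i$ for all $i$. It commutes with $\partial_f$ for $f\in V_\infty$. By (2.1), the action of $\mathfrak q'$ becomes
$$f\star g=\partial_fg\quad(f\in V_\infty),\qquad f\star g=f\,g-g\,\tau(f)\quad(f\in V').$$
Identify $\mathfrak n$ with $\theta(\mathfrak n)$. Taking commutators gives
$$\nu\star g=\nu\,g-g\,\tau(\nu)\qquad(\nu\in\mathfrak n). \tag{5.2}$$
The image of $F\in K'$ is the function
$$\kappa_F(X)=\Delta F(X,-Y,Y-X)\ \in\ W_J\otimes k .$$

### 5.2. Freeness

**Proposition 5.1.** *The map $U\mathfrak q'\otimes(K'/K)\to T(W_J)\otimes k$ given by $u\otimes F\mapsto u\star\kappa_F$ is injective.*

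*Proof.* Let $\rho$ be the automorphism of $T(W_J)\otimes k$ which sends a letter $g(x,\alpha)$ to $\eta g(-x,\alpha)$. It fixes $\mathfrak n$ and commutes with $\partial_f$ for $f\in V_\infty$. Let $\mathfrak l$ be the Lie algebra of its fixed points in $\mathbb L(W_J)\otimes k$. Formula (5.2) defines an action of $\mathfrak l$.

Let $D=\sum_i\partial/\partial x_i$. This is a derivation commuting with the $\partial_f$.

*Step 1: writing $\kappa_F$ in terms of $\mathfrak l$.* Since $\Delta F$ is alternating, $\tau\kappa_F=-\kappa_F$. By Corollary 3.3, $F=F_P$ is supported on transverse pairs, so $\kappa_F\in W_*\otimes k$. Lemma 2.2 gives $\kappa_F=e_1+\tau e_2$ with $e_1,e_2\in W_*\otimes k$ fixed by $\rho$. With $e_F=(e_1-e_2)/2$ we get
$$\kappa_F=(1-\tau)e_F=e_F\star1,\qquad e_F\in\mathfrak l .$$
Choose $e_F$ to depend linearly on $F\in K'/K$. The function $De_F$ has parity $-\eta$ in $x$, so it lies in $W''\otimes k$.

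We claim that $F\mapsto De_F$ is injective. If $De_F=0$, then $\kappa_F$ is independent of $x$. At the label $(1,1)$, it is a non-zero multiple of $R_P$ evaluated at $(x,-y,y-x)$. As $R_P$ is cyclically symmetric, it must be constant. It vanishes at the origin, so it is zero, and $F\in K$.

*Step 2: the annihilator of $1$.* Let $\mathfrak s$ be the kernel of $1-\tau$ on $\mathfrak l$. Its elements kill $1$. Choose a basis $(\nu_i)$ of a complement of $\mathfrak s$ in $\mathfrak l$. For the Poincaré–Birkhoff–Witt filtration of $T(W_J)\otimes k$, the element $\nu_{i_1}\cdots\nu_{i_m}\star1$ has symbol $\prod_j(1-\tau)\nu_{i_j}$. For ordered monomials these symbols are linearly independent. So the annihilator of $1$ in $U\mathfrak l$ is exactly $U\mathfrak l\cdot\mathfrak s$.

The automorphism $(\tau\rho)^2$ replaces every $x_i$ by $x_i-2y$ and fixes the labels. An element of $\mathfrak s$ is fixed by it, so $D\mathfrak s=0$.

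*Step 3: differentiating a relation.* The map $D:\mathfrak l\to\mathbb L(W_J)\otimes k$ is a cocycle for the adjoint action. It therefore extends to a $U\mathfrak l$-linear map on the augmentation ideal of $U\mathfrak l$, given by $v\nu\mapsto\mathrm{ad}(v)D\nu$. By Step 2, this map kills the annihilator of $1$.

Write an element of the kernel in the proposition as $\sum v_ia_i\otimes F_i$, with $v_i\in U\mathfrak n$ and $a_i\in T(V_\infty)$. Let $\partial_{a_i}$ be the corresponding composite of derivations. Since it commutes with $\tau$,
$$0=\sum v_ia_i\star\kappa_{F_i}=\Big(\sum v_i\cdot\partial_{a_i}(e_{F_i})\Big)\star1 .$$
Applying the extension of $D$ gives
$$\sum\mathrm{ad}(v_i)\,\partial_{a_i}(De_{F_i})=0 .$$
Proposition 4.1(2), with scalars extended to $k$, yields $\sum v_ia_i\otimes De_{F_i}=0$. By Step 1, $\sum v_ia_i\otimes F_i=0$. ∎

**Corollary 5.2.** *The homomorphism (5.1) is injective.*

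*Proof.* The map in Proposition 5.1 factors as
$$U\mathfrak q'\otimes(K'/K)\twoheadrightarrow\mathfrak k^{ab}\to\mathfrak j^{ab}\to T(W_J)\otimes k .$$
Hence $\mathfrak k^{ab}\to\mathfrak j^{ab}$ is injective. A graded complement of $[\mathfrak k,\mathfrak k]$ generates $\mathfrak k$. By Lemma 2.1, it maps isomorphically onto a subspace which freely generates a subalgebra of $\mathfrak j$. ∎

## 6. The presentation and its homology

### 6.1. Proof of Theorems 1.1 and 1.2

Let $N>1$ be arbitrary, and suppose that $u\in\mathfrak q=\mathbb L(V)/(K)$ acts as zero on $T(W)$.

First restrict to the points with $\bar\alpha=(0,1)$. There $V'$ acts by zero and $V_\infty$ acts by left multiplication. So the image of $u$ in $\mathbb L(V_\infty)$ vanishes, and its image in $\mathfrak q'$ lies in $\mathfrak n$.

Next restrict to $J$. By Proposition 4.1(1), the image of $u$ in $\mathfrak q'$ is zero. If $N$ is even, then $\mathfrak q=\mathfrak q'$ and $u=0$. If $N$ is odd, then $u\in\mathfrak k$, and $u=0$ by Corollary 5.2.

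Thus $\mathfrak q$ acts faithfully. We have $K\subset\Lambda^2V_\chi$, trivially for even $N$ and by Corollary 3.3 for odd $N$. So $\mathbb L(V_\chi)/(K)$ is a retract of $\mathfrak q$, and it also acts faithfully. This proves
$$\mathfrak e_\chi\cong\mathbb L(V_\chi)/(K).$$

Choose a homogeneous basis of $V_\chi$ adapted to the slopes. Order it so that letters of slope $\infty$ are larger than all others, and order words of given weight and depth lexicographically. By Lemma 3.1, the leading word of any non-zero element of $K$ consists of a letter of slope $\infty$ followed by a letter of finite slope. No two such words overlap.

Anick's theorem [An] states that an algebra defined by homogeneous relations with distinct, non-overlapping leading words has global dimension at most two. In our case the minimal resolution is
$$0\to U\mathfrak e_\chi\otimes K\to U\mathfrak e_\chi\otimes V_\chi\to U\mathfrak e_\chi\to\mathbb C\to0 .$$
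This proves Theorem 1.1.

The Euler characteristic of this resolution gives the Hilbert series $1/(1-V_\chi(s)t+K(s)t^2)$. In the cases of Theorem 1.2 we have $V_\chi(s)=\mu\,\mathbb O_\eta(s)$, and $K$ is given by Corollary 3.3 and Lemma 3.4. This proves Theorem 1.2. ∎

### 6.2. Some related problems

1. Find a substitute for §§4–5 when $N=1$. This would prove (1.1).
2. Describe the Lie algebra generated by all the $\mathfrak e_\chi$ of a given level together.
3. Deform $\mathfrak e_\chi$ using zeta elements attached to the $\mu$ cusps of $\Gamma_0(N)$, and decide whether the relations $K$ then produce new generators in depth four, as predicted in level one by [B1].

## References

[An] D. Anick, *Non-commutative graded algebras and their Hilbert series*, J. Algebra 78 (1982).

[BK] D. Broadhurst, D. Kreimer, *Association of multiple zeta values with positive knots via Feynman diagrams up to 9 loops*, Phys. Lett. B 393 (1997).

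[Bo] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitre II.

[B1] F. Brown, *Zeta elements in depth 3 and the fundamental Lie algebra of a punctured elliptic curve*, arXiv preprint (2015).

[B2] F. Brown, *Depth-graded motivic multiple zeta values*, Compos. Math. 157 (2021).

[CG] D. Calaque, M. Gonzalez, *On the universal ellipsitomic KZB connection*, Selecta Math. 26 (2020).

[De] P. Deligne, *Le groupe fondamental unipotent motivique de $\mathbb G_m-\mu_N$, pour $N=2,3,4,6$ ou $8$*, Publ. Math. IHÉS 112 (2010).

[EL] B. Enriquez, P. Lochak, *Homology of depth-graded motivic Lie algebras and koszulity*, arXiv:1407.4060.

[G1] A. Goncharov, *Multiple polylogarithms, cyclotomy and modular complexes*, Math. Res. Lett. 5 (1998).

[G2] A. Goncharov, *Motivic fundamental group of $\mathbb G_m-\mu_N$ and modular manifolds*, arXiv:1910.10321.

[Hi] M. Hirose, *Mixed Tate motives and cyclotomic multiple zeta values of level $2^n$ or $3^n$*, arXiv:2408.15975.

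[Ho] E. Hopper, *The universal elliptic KZB connection in higher level*, arXiv preprint (2021).

[KZ] W. Kohnen, D. Zagier, *Modular forms with rational periods*, in Modular Forms (Durham, 1983), Horwood, 1984.

[Po] A. Pollack, *Relations between derivations arising from modular forms*, thesis, Duke University (2009).

[Sc] L. Schneps, *On the Poisson bracket on the free Lie algebra in two generators*, J. Lie Theory 16 (2006).

[Ta] K. Tasaka, *On linear relations among totally odd multiple zeta values related to period polynomials*, Kyushu J. Math. 70 (2016).

[Wi] T. Willwacher, *The Deligne–Drinfeld conjecture after OpenAI*, arXiv:2610.15592.
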